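# Timed paths and light leaves for all cyclotomic quiver Hecke algebras of affine type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We allow the steps of a path in an alcove geometry to overlap in time. Using such paths, we construct integral light leaves bases of the cyclotomic quiver Hecke algebras of affine type A, and of their quotients labelled by multipartitions with boundedly many columns. There is no assumption on the quantum characteristic, the charge, or the number of columns. We then show that the parameters treated by Bowman, Cox, Hazi and Michailidis are exactly those for which lattice paths suffice, and exactly those for which these quotients are all quasi-hereditary.

---

A light leaf [L, EW] is built one step at a time, and after each step one is free to choose any reduced expression for the element reached. Bowman, Cox, Hazi and Michailidis [BCHM] brought this freedom to the cyclotomic quiver Hecke algebra $\mathcal H_n^\sigma$, where it underlies the isomorphism with the Hecke category in [BCH]. Their Theorem A concerns a quotient labelled by the set $\mathscr P_{\underline h}(n)$ of $\ell$-multipartitions of $n$ with at most $h_m$ columns in component $m$. It assumes that $e>2$ and
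$$h_m\le \sigma_{m+1}-\sigma_m\quad(0\le m<\ell-1),\qquad h_{\ell-1}<e+\sigma_0-\sigma_{\ell-1}.\tag{$\dagger$}$$
These conditions force $h=h_0+\dots+h_{\ell-1}<e$. For symmetric groups in characteristic $p$ they allow only partitions with fewer than $p$ columns, and they exclude $\mathcal H_n^\sigma$ itself as soon as $n\ge e$.

We remove these hypotheses. The obstacle is that reduced lattice paths need not exist in general. We therefore let each step take one unit of time, and let steps in different directions overlap. Every multipartition is the endpoint of a reduced path of this kind. For all parameters we define a quotient $\mathscr H_n$ of $\mathcal H_n^\sigma$ in Section 1.2.

**Theorem A (Light leaves bases for arbitrary parameters).** *Let $e\ge2$, $\sigma\in\mathbb Z^\ell$ and $\underline h\in\mathbb Z_{>0}^\ell$ be arbitrary. Choose any reduced path $Q_\lambda$ of each shape $\lambda\in\mathscr P_{\underline h}(n)$, and for each $S\in\mathrm{Std}(\lambda)$ any reduced path vector $\underline P_S$ ending in $Q_\lambda$. Then*
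$$\{\Upsilon^S_{\underline P_S}\Upsilon_T^{\underline P_T}\mid S,T\in\mathrm{Std}(\lambda),\ \lambda\in\mathscr P_{\underline h}(n)\}$$
*is a graded cellular $\mathbb Z$-basis of $\mathscr H_n$. If every $h_m\ge n$, then $\mathscr H_n=\mathcal H_n^\sigma$. Under the hypotheses of* [BCHM], *$\mathscr H_n$ is their quotient, and these bases include theirs up to signs.*

Our second result says that the new paths are needed in every new case.

**Theorem B.** *Fix $e,\sigma,\underline h$ and a field $\Bbbk$. The following are equivalent.*

1. *Condition $(\dagger)$ holds, after permuting the components and changing the $\sigma_m$ by multiples of $e$.*
2. *For all $n$, every $\lambda\in\mathscr P_{\underline h}(n)$ has a reduced standard tableau.*
3. *For all $n$, the algebra $\mathscr H_n\otimes\Bbbk$ is quasi-hereditary.*

For general parameters, the closest earlier results are the cellular bases of Hu–Mathas [HM], Webster [W2], Bowman [B] and Mathas–Tubbenhauer [MT]. Each factors through one distinguished tableau of each shape. We use Webster's diagrams and tableaux, and our cell modules are those of Webster and Bowman. What is new is the notion of a reduced path for all parameters, and the theorem that these may be chosen freely at every step. Webster's tableaux were read as lattice paths in [BC, BNS] when $e\ge h$, and [BC, §5.1] shows that their inductive construction fails for smaller $e$. Singular light leaves for Soergel bimodules are constructed in [EKLP]. We take the use of deformed seminormal forms from [EM], and the idea of studying light leaves through localisation from [EW].

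Section 1 sets up the algebra, a spanning set and the seminormal forms. Section 2 introduces reduced paths and constructs the bases. Section 3 compares them with those of [BCHM] and proves Theorem B.

## 1. Timed tableaux and the quiver Hecke algebra

Let $\mathcal H_n^\sigma$ be the cyclotomic quiver Hecke algebra over $\mathbb Z$ for the cyclic quiver with $e$ vertices and the weight $\sum_m\Lambda_{\sigma_m}$. It is free of rank $\ell^nn!$ [HM, Li, B].

Choose real numbers $\theta_m\in(h_m-1,h_m)$ which are distinct modulo $\mathbb Z$, and put $\Theta=\bigcup_m(\theta_m+\mathbb Z)$. Let $R=\mathbb Z[\hbar,z_0,\dots,z_{\ell-1}]$, with variables of degree 2, and let $K$ be its field of fractions.

### 1.1. Boxes, residues and timed tableaux

A *box* is a triple $A=[r,c,m]$ with $r\in\mathbb Z$, $0\le m<\ell$ and $1\le c\le h_m$. It is *virtual* if $r\le0$. We write $A^\uparrow=[r-1,c,m]$ and $A^\downarrow=[r+1,c,m]$. The *residue*, *time* and *weight* of $A$ are
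$$\operatorname{res}A=\sigma_m+c-r \bmod e,\qquad \tau(A)=\theta_m+r-c,\qquad \chi(A)=z_m+(c-r)\hbar .$$
Two boxes have the same time if and only if they have the same weight, and we then say that they lie on the same *diagonal*. Non-virtual boxes have positive time, while $\tau[0,h_m,m]<0$. We write $\hat\lambda$ for the union of a multipartition $\lambda$ with all virtual boxes.

A *loading* is a set of $n$ points of $\mathbb R\setminus\Theta$, no two at distance 1, each labelled by a residue.

**Definition 1.1** (cf. [W2]). A *timed tableau* of shape $\lambda\in\mathscr P_{\underline h}(n)$ is a residue-preserving bijection $T$ from $\lambda$ to a loading whose *delay* $T-\tau$ is positive and strictly increasing along rows and down columns. Equivalently,
$$T[1,1,m]>\theta_m,\qquad T[r+1,c,m]>T[r,c,m]+1,\qquad T[r,c+1,m]+1>T[r,c,m].\tag{1.1}$$

We extend $T$ by $T=\tau$ on virtual boxes and $T=\infty$ outside $\hat\lambda$. The extended delay is weakly increasing along rows and columns. Put $T^-(A)=T(A^\uparrow)+1$, so that $\tau(A)\le T^-(A)\le T(A)$.

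Let $T_\lambda$ be the timed tableau with delay $(r+c)\epsilon$, for a small $\epsilon>0$. Fix a large generic $N$. We identify a standard tableau with the timed tableau obtained by multiplying its entries by $N$. Every timed tableau with entries $N,\dots,nN$ arises in this way.

### 1.2. The quotient

We recall Webster's weighted diagrams [W1, §2], [W2, §4]. A diagram consists of $n$ *solid strands*, each carrying a residue and possibly dots, which run upwards from one loading to another. Each solid strand has a *ghost* one unit to its right, and there is a vertical *red line* at each $\theta_m$. Diagrams are generic and are taken up to isotopy. The product $ab$ stacks $a$ on top of $b$, and $*$ turns a diagram upside down.

We call ghosts and red lines *markers*. The *weight* $y$ of a solid strand is a dot on that strand. If the strand has residue $i$, its ghost has residue $i-1$ and weight $y-\hbar$. The $m$th red line has residue $\sigma_m$ and weight $z_m$. The local relations are as follows.

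- Dots slide through crossings, except that a crossing $\psi$ of two solid strands of equal residue satisfies $y_{k+1}\psi-\psi y_k=1=\psi y_{k+1}-y_k\psi$.
- A double crossing of two solid strands is zero if their residues agree. Otherwise it can be pulled apart.
- A double crossing of a solid strand and a marker can be pulled apart. If their residues agree, this introduces the factor (weight of marker) $-$ (weight of strand). Ghosts cross red lines freely.
- Lines pass through crossings freely, unless the three lines have the same residue and consist of two solid strands and a marker, or of two ghosts and a solid strand. In these cases the two sides differ by $\pm$ the diagram without the three crossings.

The signs in the last relation are those which hold in the polynomial representation [W1, Proposition 2.7]. This has one copy of $R[y_1,\dots,y_n]$ for each loading, and dots act by multiplication. A solid crossing acts by $(s_k-1)/(y_k-y_{k+1})$ if the residues agree, and by $s_k$ otherwise. A solid strand moving left across a marker of its own residue acts by the factor above. All other crossings act by 1.

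A dot has degree 2. A crossing of lines of equal residue has degree $-2$ if both are solid and degree 1 if exactly one is solid. Other crossings have degree 0.

**Definition 1.2.** Let $\mathbf A$ be the graded $R$-algebra spanned by diagrams, modulo these relations and modulo all diagrams in which a solid strand takes a negative position. Let $1_{\mathbf i}$ be the idempotent of a loading $\mathbf i$, and let $\mathsf f$ be the sum of the $1_{\mathbf i}$ with points $N,\dots,nN$. We set
$$\mathscr H_n=\mathsf f\mathbf A\mathsf f\otimes_R\mathbb Z,\qquad \hbar,z_m\mapsto0 .$$

We write $1_T$ for the idempotent of the loading of $T$, and $1_\lambda=1_{T_\lambda}$. A diagram is *minimal* if it has no dots and no two of its lines cross twice. We use the following standard fact [W1, Theorem 2.8].

**(PBW)** *Choose one minimal diagram for each residue-preserving bijection $\mathbf j\to\mathbf i$. These diagrams, with arbitrary dots added at the bottom, span $1_{\mathbf i}\mathbf A1_{\mathbf j}$.*

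Dots and crossings of neighbouring strands satisfy the quiver Hecke relations in $\mathscr H_n$ [W2, §4], and they generate it by (PBW). Pulling the first strand to a negative position gives the cyclotomic relation. Thus $\mathscr H_n$ is a quotient of $\mathcal H_n^\sigma$.

For timed tableaux $S,T$ of shape $\lambda$, let $\Upsilon^S_T$ denote any minimal diagram joining $T(A)$ at the bottom to $S(A)$ at the top, for every $A\in\lambda$. All its generic horizontal slices are timed tableaux, because each inequality in (1.1) compares two lines and holds at both ends.

### 1.3. A tableaux theoretic spanning set

For any residue-preserving bijection $U$ from $\lambda$ to a loading, let $C_U$ be the minimal diagram which starts at $T_\lambda$, shrinks $\epsilon$ until it is very small, and then follows straight lines to $U$, perturbed if necessary.

The next result is essentially Webster's [W2]; see also [B, MT]. We need it over $R$ and for all loadings, so we include a proof. Like theirs, it pulls strands to one side.

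**Proposition 1.3.** *The elements $C_SC_T^*$, for timed tableaux $S,T$ of the same shape, span $\mathbf A$.*

*Proof.* By (PBW), the grading on each $1_{\mathbf i}\mathbf A1_{\mathbf j}$ is bounded below. By the graded Nakayama lemma we may set $\hbar=z_m=0$.

Let $s(\mathbf i)$ be the sum of the points of $\mathbf i$, each rounded down to $\Theta$. Let $I_s$ be the ideal generated by the $1_{\mathbf j}$ with $s(\mathbf j)<s$. The values of $s$ form a discrete set and $I_s=0$ for $s\ll0$, so we may use induction on $s$.

Fix $\mathbf i$ and put $s=s(\mathbf i)$. Shrinking the distances from the points to their roundings by a common factor creates no crossing. So we may assume that each point has the form $\theta_m-k+\eta$, with $k\in\mathbb Z$ and a small *offset* $\eta>0$. For each $m$, list these points by increasing offset, and give a point of residue $i$ the label $(k,i)$.

Exchanging two consecutive offsets crosses two solid strands if the values of $k$ agree. It crosses a solid strand with a ghost if they differ by 1, and crosses nothing otherwise. These exchanges and the dots therefore satisfy the quiver Hecke relations for the quiver with arrows $(k,i)\to(k+1,i+1)$, which is a disjoint union of copies of $A_\infty$. Making the first offset negative lowers $s$. Hence, modulo $I_s$, they also satisfy the level one cyclotomic relation at the vertex $(0,\sigma_m)$. In that cyclotomic quotient all dots vanish, and an idempotent vanishes unless its labels are the pairs $(c-r,\sigma_m+c-r)$ read from a standard tableau [HM, Li].

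It follows that either $1_{\mathbf i}\in I_s$, or $\mathbf i$ is isotopic to the loading of $T_\lambda$ for a multipartition $\lambda$ with the same value of $s$. If $\lambda\notin\mathscr P_{\underline h}(n)$, this loading has a negative point and its idempotent is zero.

It remains to show that the $C_S$ span $\mathbf A1_\lambda$ modulo $I_s$. Dots on $1_\lambda$ lie in $I_s$, so the diagrams $C_U$ span by (PBW). Near the bottom of $C_U$, while the offsets are still small, they acquire the signs and relative order of the numbers $U(A)-\tau(A)$. Suppose that $U$ is not a timed tableau, and consider the first failure of (1.1). Either an offset becomes negative, or two neighbouring boxes which are consecutive in a list are exchanged. In the second case the new list does not come from a standard tableau, since a partition never has addable boxes on adjacent diagonals. In both cases $C_U\in I_s$. ∎

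### 1.4. Seminormal forms

Let $V(\lambda)$ have $K$-basis $\{v_T\}$, indexed by the timed tableaux of shape $\lambda$. We put $v_U=0$ for all other fillings $U$.

Let $g$ be a diagram with at most one dot or crossing, where a solid crossing and the crossing of its ghosts count as one. We set $gv_T=0$ unless the bottom of $g$ is the loading of $T$. In that case let $gT$ be the filling obtained by following the strands, and set
$$gv_T=\begin{cases}
\chi(A)\,v_{gT}&\text{for a dot on the strand of }A,\\[2pt]
(\chi(M)-\chi(A))\,v_{gT}&\text{if }A\text{ moves left across a marker }M\text{ of its residue},\\[2pt]
\dfrac{v_{gT}+v_{T'}}{\chi(B)-\chi(A)}&\text{if }A,B\text{ of equal residue cross and }T(A)<T(B),\\[6pt]
v_{gT}&\text{otherwise.}
\end{cases}\tag{1.2}$$
Here $T'$ is $gT$ with the entries of $A$ and $B$ exchanged. Also $\chi(M)=\chi(X)-\hbar$ for the ghost of a box $X$, and $\chi(M)=z_m$ for the $m$th red line.

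**Proposition 1.4.** *These formulas make $V(\lambda)$ an $\mathbf A$-module.*

*Proof.* First replace the $\chi(A)$, for $A\in\lambda$, by independent variables $\xi_A$, and allow all residue-preserving fillings as basis vectors. Then (1.2) is the polynomial representation evaluated at the permutations of $(\xi_A)$. These points are distinct, so the local relations hold. Take the matrix coefficient of a relation between two timed tableaux. We show that it specialises correctly at $\xi=\chi$.

By (1.1), two boxes on one diagonal of a timed tableau have a ghost between their strands, and also a solid strand between their ghosts. Two solid strands which cross in a local relation are never separated in both ways, since a relation involves only one degeneracy. Hence no denominator vanishes at $\xi=\chi$.

Each inequality in (1.1) orders a solid strand and a marker with equal residue and equal $\chi$-weight. Neither term of a solid crossing changes such an order. So a term which leaves the set of timed tableaux and returns must cross such a pair in both directions, and it vanishes at $\xi=\chi$. The remaining terms give the relation on $V(\lambda)$.

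Finally, timed tableaux have positive entries, so loadings with a negative point act by zero. ∎

Let $\operatorname{inv}(S,T)$ be the number of pairs of boxes which $S$ and $T$ order differently. Let $\gamma(S,T)$ be the coefficient of $v_S$ in $\Upsilon^S_Tv_T$, and put $G(S,T)=\gamma(S,T)\gamma(T,S)$.

**Lemma 1.5.** *Let $S,T$ be timed tableaux of the same shape.*

1. *If $v_{U'}$ occurs in $\Upsilon^S_Tv_U$, then either $U'$ is obtained from $U$ by following the strands, or $\operatorname{inv}(U',U)<\operatorname{inv}(S,T)$.*
2. *We have*
$$G(S,T)=\pm\prod\big(\chi(M)-\chi(A)\big)\prod\big(\chi(B)-\chi(A)\big)^{-2}\ne0 .$$
*The products run over the solid–marker and the solid–solid crossings of equal residue in $\Upsilon^S_T$. In particular, $G(S,T)$ has degree $2\deg\Upsilon^S_T$.*
3. *There are elements $\pi(T)\in K^\times$ such that $\gamma(S,T)^2=\pm G(S,T)\,\pi(S)/\pi(T)$.*

*Proof.* The diagram has $\operatorname{inv}(S,T)$ solid crossings, and the term $v_{T'}$ in (1.2) does not change the order of the boxes. This proves (1). It also shows that $\gamma(S,T)$ is the product of the coefficients met on following the strands. Lines of equal weight have the same order in all timed tableaux of a given shape, so these coefficients are non-zero, and (2) follows.

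For (3), let $\pi(T)$ be the product of the non-zero differences $\chi(M)-\chi(A)$ for which $A$ and $M$ have equal residue and $A$ lies to the left of $M$ in $T$. Then $\gamma(S,T)/\gamma(T,S)=\pm\pi(S)/\pi(T)$. ∎

## 2. Light leaves bases for arbitrary parameters

### 2.1. Timed paths in the alcove geometry

Let $\mathbb E=\mathbb R^h$ have a coordinate $x_a$ for each column $a=(c,m)$. A multipartition is the point given by its column lengths. Put $\kappa_a=\sigma_m+c-1$. The hyperplanes of the geometry are
$$x_a-x_b=\kappa_a-\kappa_b+ke\qquad(a\ne b,\ k\in\mathbb Z).$$
This is the arrangement of [BCHM, §2.1], normalised so that reflections of paths preserve residue sequences.

A timed tableau $T$ defines a continuous path. The coordinate $x_a$ rises from $r-1$ to $r$ during the time interval $[T[r,a],T[r,a]+1]$, and rests otherwise. Standard tableaux give the usual lattice paths, preceded by the virtual steps. From now on we use "path" and "timed tableau" interchangeably.

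Modulo $(1,\dots,1)$, every path starts at the point $o=(-\tau[1,a])_a$. The only hyperplanes through $o$ are the chamber walls, for which $a,b$ lie in one component and $k=0$. Every other hyperplane has a *near* side, containing $o$, and a *far* side.

**Definition 2.1.** A *pair* is an ordered pair of boxes $p=(B,B')$ with equal residues and $\tau(B)<\tau(B')$. Let $j_p(T)\in\{0,1,2,3\}$ count how many of the numbers
$$T(B'^\uparrow)+1\ \le\ T(B')\ \le\ T(B'^\downarrow)-1$$
are at most $T(B)$, with the convention $\infty\le\infty$. The path $T$ is **reduced** if $j_p(T)\in\{0,3\}$ for all pairs $p$. We put
$$d(0)=d(3)=0,\quad d(1)=1,\quad d(2)=-1,\qquad \deg T=\sum_p d(j_p(T)).$$

If $T$ has shape $\lambda$, then $j_p(T)=0$ for virtual $B$ and $j_p(T)=3$ for $B\notin\hat\lambda$. The sum is therefore finite. Also $j_p(T_\lambda)=0$ for all $B\in\hat\lambda$. So $T_\lambda$ is reduced, and reduced paths of every shape exist.

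To see the geometry, let $B=[r,a]$ and $B'=[r',b]$ with $a\ne b$. The hyperplane $x_a-x_b=r-r'$ has near side $x_a-x_b>r-r'$. We have $j_p=1$ exactly when the step $B$ starts on this hyperplane, and so leaves it towards the near side. We have $j_p=2$ exactly when the step $B$ ends on it, and so arrives from the far side. Pairs within one column always have $j_p\in\{0,3\}$. Thus a reduced path never moves back towards $o$ at a hyperplane.

Let $S$ be a standard tableau with boxes $A_1,\dots,A_n$ in order, and put $\lambda_k=\{A_1,\dots,A_k\}$. For $p=(A_k,B')$ we have
$$j_p(S)=\big|\{B'^\uparrow,B',B'^\downarrow\}\cap\hat\lambda_k\big|.\tag{2.1}$$
So the first missing box of a column contributes $+1$, and its last box contributes $-1$. Neighbouring columns of equal length give two such boxes on one diagonal, which cancel. The box $[0,h_m,m]$ has negative time and never contributes. We obtain the familiar formula
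$$\deg S=\sum_{k=1}^n\big(|\mathrm{Add}_k|-|\mathrm{Rem}_k|\big),\tag{2.2}$$
where $\mathrm{Add}_k$ and $\mathrm{Rem}_k$ consist of the addable and removable boxes of $\lambda_k$ with the same residue as $A_k$ and a later time.

**Example 2.2.** Let $\ell=1$, $e=h=2$ and $\lambda=(2,1,1)$. The three standard tableaux have degrees $1,-1,1$, so none is reduced. A path of shape $\lambda$ is reduced exactly when the step in the second column overlaps the first or the third step in the first column.

### 2.2. Reduced paths

Let $\operatorname{len}(\lambda)$ be the number of pairs $(B,B')$ with $B^\uparrow\in\hat\lambda$, $B\notin\hat\lambda$ and $B'\in\hat\lambda$. This is the number of hyperplanes having $\lambda$ strictly on their far side.

**Lemma 2.3.** *Let $P$ be a reduced path of shape $\lambda$. If $U\ne P$ is a path of shape $\mu$ with the same loading, then $\operatorname{len}(\mu)<\operatorname{len}(\lambda)$.*

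*Proof.* For a path $T$, let $\nu(T)$ be the number of ordered couples of boxes $(X,Y)$ of equal residue with
$$T^-(Y)<T(X)<T(Y).\tag{2.3}$$
Here $T(X)$ is finite and $Y$ is not virtual. For fixed $X$, the number of solutions is the number of non-virtual $Y$ of its residue with $T^-(Y)<T(X)$, minus the number with $T(Y)\le T(X)$. Hence $\nu(T)$ is finite and depends only on the loading of $T$. We claim that
$$\nu(T)=\operatorname{len}(\operatorname{Shape}T)+\#\{p\mid j_p(T)\in\{1,2\}\}.\tag{2.4}$$

The delay is monotone, so (2.3) never holds for two boxes on one diagonal. The solutions for which $(X,Y)$ is a pair are exactly the pairs with $j_p=1$.

To count those for which $(Y,X)$ is a pair, group the pairs into chains $p_k=(B_k,B'_k)$, $k\in\mathbb Z$, with $B_{k+1}=B_k^\downarrow$ and $B'_{k+1}=B_k'^\downarrow$. Write $j_k=j_{p_k}(T)$, and let $\mathbf 1[\cdot]$ denote an indicator. Then
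$$\mathbf 1[T^-(B_k)<T(B'_k)\le T(B_k)]=\mathbf 1[j_k\ge2]-\mathbf 1[j_{k-1}=3].$$
We have $j_k=0$ for $k\ll0$ and $j_k=3$ for $k\gg0$. The sum over $k$ therefore telescopes to $1+\#\{k\mid j_k=2\}$.

We must discard any term with $T(B'_k)=T(B_k)$. In such a term both values are infinite and $B_k$ is the first missing box of its column. So there is exactly one such term, unless the chain contributes to the length, in which case there is none. Summing over chains proves (2.4).

By (2.4), $\operatorname{len}(\mu)\le\operatorname{len}(\lambda)$, with equality only if $U$ is reduced. Suppose that it is. Take the smallest point $u$ of the loading with $X=P^{-1}(u)\ne Y=U^{-1}(u)$. The paths agree before $u$, so $P^-(Y)<P(X)<P(Y)$. As $P$ is reduced, this forces $\tau(X)>\tau(Y)$. Exchanging the roles of $P$ and $U$ gives the opposite inequality, a contradiction. ∎

We now recover Webster's cellular basis in the form we need. Let $\mathbf A^{<\lambda}$ be the span of the $C_SC_T^*$ whose shape has smaller length than $\lambda$.

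**Proposition 2.4.** *The $C_SC_T^*$ form an $R$-basis of $\mathbf A$, and $\mathbf A$ acts faithfully on $\bigoplus_\lambda V(\lambda)$. Each $\mathbf A^{<\lambda}$ is a two-sided ideal which annihilates $V(\lambda)$. Modulo this ideal, $\mathbf A1_\lambda$ is free on the $C_S$ of shape $\lambda$.*

*Proof.* By Lemma 2.3, $1_\lambda V(\lambda)=Kv_{T_\lambda}$. Also $1_\mu V(\lambda)=0$ whenever $\mu\ne\lambda$ and $\operatorname{len}(\mu)\le\operatorname{len}(\lambda)$. By Lemma 1.5,
$$C_Sv_{T_\lambda}=\gamma(S,T_\lambda)v_S+\big(\text{terms }v_U\text{ with }\operatorname{inv}(U,T_\lambda)<\operatorname{inv}(S,T_\lambda)\big),\tag{2.5}$$
so these vectors are linearly independent. By the same lemma, the maps $C_T^*:V(\lambda)\to Kv_{T_\lambda}$ are triangular and hence independent. So the $C_SC_T^*$ of shape $\lambda$ act independently on $V(\lambda)$.

A non-trivial combination of the $C_SC_T^*$ therefore acts non-trivially on $V(\lambda)$ whenever $\lambda$ has maximal length among the shapes occurring. With Proposition 1.3, this gives the basis and faithfulness. It also identifies $\mathbf A^{<\lambda}$ with the annihilator of all $V(\mu)$ with $\operatorname{len}(\mu)\ge\operatorname{len}(\lambda)$. The last assertion follows from Lemma 2.3 with $P=T_\lambda$. ∎

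**Remark 2.5.** The action of the quiver Hecke generators on $\mathsf fV(\lambda)$ does not involve $\theta$. By faithfulness, the quotient $\mathscr H_n$ depends only on $e,\sigma,\underline h$. If all $h_m\ge n$, it has rank $\ell^nn!$ and so equals $\mathcal H_n^\sigma$. After a common translation, every generic weighting $\theta\in\mathbb R^\ell$ arises from such an $\underline h$.

### 2.3. Branching coefficients

The next lemma computes leading coefficients one pair at a time. For $p=(B,B')$ put $\alpha_p=\chi(B)-\chi(B')$. For paths $S,T$ of the same shape put
$$d_p(S,T)=d\big(\max(j_p(S),j_p(T))\big)-d\big(\min(j_p(S),j_p(T))\big).$$

**Lemma 2.6.** *We have $G(S,T)=\pm\prod_p\alpha_p^{d_p(S,T)}$. In particular,*
$$G(S,T_\lambda)=\pm\prod_p\alpha_p^{d(j_p(S))}.$$

*Proof.* Give the three comparisons in Definition 2.1 the multiplicities $1,-2,1$. Then $d_p(S,T)$ is the total multiplicity of those on which $S$ and $T$ disagree.

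The third comparison is between $T(B'^\downarrow)$ and $T^-(B^\downarrow)$. So, as $p$ varies, the first and third comparisons together run once through the comparisons of $T(X)$ with $T^-(Y)$, for boxes $X,Y$ of equal residue on different diagonals. The second runs once through the comparisons of $T(X)$ with $T(Y)$. In each case $\alpha_p=\pm(\chi(X)-\chi(Y))$.

The paths $S$ and $T$ agree on every comparison which involves $\infty$ or two virtual entries. Comparisons between two entries of $\lambda$ give exactly the factors in Lemma 1.5(2) from ghosts and solid crossings. It remains to show that the mixed comparisons give the factors from red lines.

A mixed disagreement occurs when the strand of some $A\in\lambda$ passes the time of a diagonal $D$ of the same residue. That time is positive, and $A\notin D$ because delays are positive. Let $n_k$ be the number of boxes of $D$ in rows $\le k$. There are three contributions to the exponent of $\chi(D)-\chi(A)$:

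- comparing $T(A)$ with $T^-(Y)$ gives $n_1$;
- comparing $T(A)$ with $T(Y)$ gives $-2n_0$;
- comparing $T^-(A^\downarrow)$ with $T(X)$ gives $n_{-1}$.

Their sum is
$$\mathbf 1[D\text{ meets row }1]-\mathbf 1[D\text{ meets row }0].$$
This is 1 if $D$ contains a box $[1,1,m]$, it is $-1$ if $D$ contains a box $[0,h_m,m]$, and it is 0 otherwise. The second case has negative time and does not occur. The first is precisely a crossing with the $m$th red line.

For the last assertion, recall that $j_p(T_\lambda)=0$ unless $j_p(S)=j_p(T_\lambda)=3$. ∎

**Corollary 2.7.** *If $Q$ is reduced of shape $\lambda$, then $1_Q\equiv\pm C_QC_Q^*$ modulo $\mathbf A^{<\lambda}$.*

*Proof.* By Lemma 2.3 and Proposition 2.4, $1_Q\equiv rC_QC_Q^*$ for some $r\in R$, and $1_QV(\lambda)=Kv_Q$. Acting on $v_Q$ gives $rG(Q,T_\lambda)=\pm1$. By Lemma 2.6, $G(Q,T_\lambda)=\pm1$. ∎

The following definition extends the one in [BCHM, §2.3].

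**Definition 2.8.** Let $S\in\mathrm{Std}(\lambda)$, with $A_k$ and $\lambda_k$ as in (2.1). A *reduced path vector* for $S$ is a sequence $\underline P_S=(P_0,\dots,P_n)$ in which $P_k$ is a reduced path of shape $\lambda_k$.

Enlarging $N$ is an isotopy. So we may assume that $N-2$ exceeds every $\theta_m$ and every entry of the finitely many chosen reduced paths. Let $S_k$ be the path which agrees with $P_k$ on $\lambda_k$ and with $S$ elsewhere, so that $S_0=S$ and $S_n=P_n$. The *light leaf* is the product of *branching coefficients*
$$\Upsilon^S_{\underline P_S}=\Upsilon^{S_0}_{S_1}\Upsilon^{S_1}_{S_2}\cdots\Upsilon^{S_{n-1}}_{S_n},\qquad \Upsilon_S^{\underline P_S}=(\Upsilon^S_{\underline P_S})^* .$$

The minimal diagrams may be chosen arbitrarily. A single light leaf lies in $\mathsf f\mathbf A1_{P_n}$, and the products in Theorem A lie in $\mathsf f\mathbf A\mathsf f$.

**Theorem 2.9 (The light leaves basis).** *For any choices as in Theorem A, the elements $\Upsilon^S_{\underline P_S}\Upsilon_T^{\underline P_T}$ form a graded cellular $R$-basis of $\mathsf f\mathbf A\mathsf f$, and hence a graded cellular $\mathbb Z$-basis of $\mathscr H_n$. The anti-involution is $*$, the degree function is (2.2), and shapes of smaller length are higher in the cell order. The cell modules do not depend on the choices of reduced paths.*

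*Proof.* Fix $\lambda$, and write $Q=Q_\lambda$ and $L_S=\Upsilon^S_{\underline P_S}$. Put
$$\Gamma_S=\gamma(S_0,S_1)\cdots\gamma(S_{n-1},S_n)\,\gamma(Q,T_\lambda).$$

*Step 1: triangularity.* Compare standard tableaux lexicographically by the sequences $(\operatorname{len}\lambda_n,\operatorname{len}\lambda_{n-1},\dots,\operatorname{len}\lambda_1)$. We claim that
$$L_SC_Qv_{T_\lambda}=\Gamma_Sv_S+(\text{strictly smaller terms}).\tag{2.6}$$
By Lemma 2.3, $C_Qv_{T_\lambda}=\gamma(Q,T_\lambda)v_{S_n}$. Apply the branching coefficients in turn, and suppose that $v_U$ with $U\ne S_{k-1}$ occurs in $\Upsilon^{S_{k-1}}_{S_k}v_{S_k}$.

The strands at $(k+1)N,\dots,nN$ cross nothing, so $U$ agrees with $S$ outside $\lambda_k$. The entries of $U$ below $N$ form a path which has the loading of $P_{k-1}$ but differs from $P_{k-1}$. By Lemma 2.3, its shape has smaller length than $\lambda_{k-1}$. The remaining branching coefficients do not move the entries $kN,\dots,nN$. So every standard tableau arising from $U$ is strictly smaller than $S$, which proves (2.6).

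*Step 2: the diagonal entries.* We claim that for every pair $p=(B,B')$,
$$\sum_{i=1}^n d_p(S_{i-1},S_i)=d(j_p(S)).\tag{2.7}$$
Both sides vanish if $B\notin\lambda$, so let $B=A_k$. For $i<k$, the number $j_p(S_i)$ is given by (2.1) and equals $j_p(S)$. For $i\ge k$ we have $j_p(S_i)=j_p(P_i)\in\{0,3\}$. Only the term $i=k$ can therefore be non-zero.

If $j_p(S)=3$, that term is zero, as required. Otherwise $B'^\downarrow\notin\hat\lambda_k$ by (2.1). Then $j_p(P_k)\ne3$, so $j_p(P_k)=0$, and the term equals $d(j_p(S))$. This proves (2.7).

By Lemma 2.6, we now have
$$\prod_iG(S_{i-1},S_i)=\pm G(S,T_\lambda),\qquad G(Q,T_\lambda)=\pm1 .$$
Comparing degrees gives $\deg L_S=\deg S$. The factors $\pi$ in Lemma 1.5(3) telescope, so $\Gamma_S^2=\pm\gamma(S,T_\lambda)^2$. The only roots of unity in $K$ are $\pm1$, and hence
$$\Gamma_S=\pm\gamma(S,T_\lambda).\tag{2.8}$$

*Step 3: change of basis.* By Proposition 2.4, there is a square matrix $M$ over $R$ with
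$$L_SC_Q\equiv\sum_{U\in\mathrm{Std}(\lambda)}M_{US}\,C_U\pmod{\mathbf A^{<\lambda}}.$$
Apply both sides to $v_{T_\lambda}$ and take determinants in the basis $\{v_U\}$. By (2.5) and (2.6),
$$\prod_S\Gamma_S=\det M\cdot\prod_S\gamma(S,T_\lambda).$$
By (2.8), $\det M=\pm1$, so $M$ is invertible over $R$. Corollary 2.7 now gives
$$L_SL_T^*=L_S1_QL_T^*\equiv\pm\sum_{U,U'}M_{US}M_{U'T}\,C_UC_{U'}^*\pmod{\mathbf A^{<\lambda}},$$
with a sign depending only on $Q$.

By Proposition 2.4, the $C_UC_{U'}^*$ with $U,U'$ standard form a cellular basis of $\mathsf f\mathbf A\mathsf f$. On each cell, our elements are obtained from these by the same invertible change of basis on both sides. Also $(L_SL_T^*)^*=L_TL_S^*$. They therefore form a cellular basis with the same cell modules. ∎

## 3. The regular case

### 3.1. Comparison with lattice paths

Assume $(\dagger)$. The integers $\kappa_a$ then increase strictly as we read the columns from left to right, component by component, and any two differ by at most $e-2$. The *row-reading tableau* of $\lambda$ fills the first row of all components in this order, then the second row, and so on.

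**Lemma 3.1.** *Under $(\dagger)$, the origin is on the near side of every hyperplane other than the chamber walls, and every row-reading tableau is reduced.*

*Proof.* The numbers $\omega_m=\theta_m+\sigma_m$ increase with $m$, and any two differ by less than $e$. Let $B=[r,a]$ and $B'=[r',b]$ form a pair, in components $m$ and $m'$. For some integer $k$,
$$r'-r=\kappa_b-\kappa_a+ke,\qquad 0<\tau(B')-\tau(B)=\omega_{m'}-\omega_m+ke .$$
Either $k\ge1$, and then $r'-r\ge2$, or $k=0$ and $m'>m$, and then $r'-r\ge1$. In both cases $0>r-r'$, which is the first assertion. In both cases $B'^\uparrow$ also comes after $B$ in the row-reading order. Hence $j_p=0$ whenever $B\in\lambda$. ∎

*Completion of the proof of Theorem A.* By Theorem 2.9 and Remark 2.5, only the last sentence remains. Assume $e>2$ and $(\dagger)$.

The ideal in [BCHM, §1.2] is generated by the sum over $m$ of the elements
$$y_{h_m+1}^{\,b}\,e_{(\sigma_m,\dots,\sigma_m+h_m)}\boxtimes1 .$$
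Here $b=1$ if $[1,1,m+1]$ or $[2,1,m]$ has residue $\sigma_m+h_m$, and $b=0$ otherwise. A standard tableau with this residue sequence must begin by filling the first $h_m$ boxes of the first row of component $m$.

If $b=0$, no such tableau has shape in $\mathscr P_{\underline h}(h_m+1)$, so the idempotent vanishes in $\mathscr H_{h_m+1}$. If $b=1$, there is exactly one. It is a row-reading tableau, so it has degree 0 by Lemma 3.1. The corresponding idempotent truncation of $\mathscr H_{h_m+1}$ is then concentrated in degree 0, and the dotted element vanishes.

Adding strands on the far right, we see that $\mathscr H_n$ is a quotient of the algebra of [BCHM]. That algebra is spanned by $\sum_\lambda|\mathrm{Std}(\lambda)|^2$ elements [BCHM, §1.4], and $\mathscr H_n$ is free of this rank. So the two coincide.

By Lemma 3.1 and Section 2.1, the lattice paths whose steps have degree zero at every hyperplane are exactly our reduced standard tableaux. These are the reduced paths of [BCHM]. Place their entries at widely spaced points between the red lines and $N-2$. A product of quiver Hecke crossings along a reduced word is then a minimal diagram. So the modified branching coefficients of [BCHM, §2.3] are, up to sign, instances of ours. ∎

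### 3.2. Quasi-heredity

We use the following criterion. A cellular algebra over a field is quasi-hereditary if and only if the bilinear form on every cell module is non-zero. Sufficiency is [GL, Remark 3.10], and necessity is [KX, Theorem 1.1].

*Proof of Theorem B.* Lemma 3.1 shows that (1) implies (2).

Assume (2), and let $Q$ be a reduced standard tableau of shape $\lambda$. By Corollary 2.7, one of $\pm C_QC_Q^*$ is idempotent modulo higher cells. The form on the cell module of $\lambda$ is therefore non-zero, and (3) follows.

Condition (1) says exactly that the $h$ boxes $[1,c,m]$ have distinct residues and that $h<e$. Suppose that it fails. We find a shape $\lambda$ all of whose standard tableaux have positive degree. Its form is homogeneous of degree zero and so vanishes, which contradicts (3).

In each case below, no sub-multipartition of $\lambda$ has two removable boxes of the same residue. By (2.2), it is enough to find an addable box with the residue of the last box $A_n$ and a later time.

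*Case 1: a residue is repeated in the first row of component $m$.* Then $h_m>e$. Take $\lambda$ to be a single row of length $e$ in that component. The required addable box is $[2,1,m]$.

*Case 2: the boxes $[1,c,m]$ and $[1,c',m']$ have the same residue, with $m\ne m'$.* We may assume that the former has the earlier time. Put $X=[1,c-c'+1,m]$ if $c\ge c'$, and $X=[c'-c+1,1,m]$ otherwise. Then $X$ has the same residue as $[1,1,m']$ and an earlier time. Take $\lambda$ to be the single row or column ending in $X$. The required addable box is $[1,1,m']$.

*Case 3: the residues are distinct and $h=e$.* Take $\lambda=((h_0),\dots,(h_{\ell-1}))$. The last box of any standard tableau is some $[1,h_m,m]$, whose time is less than 1. The first rows of the components partition $\mathbb Z/e\mathbb Z$ into intervals, so $\sigma_{m'}\equiv\sigma_m+h_m$ for some $m'$. The addable box $[2,1,m']$ has the required residue, and its time is greater than 1. ∎

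## References

[B] C. Bowman, *The many integral graded cellular bases of Hecke algebras of complex reflection groups*, Amer. J. Math. 144 (2022), 437–504.

[BC] C. Bowman and A. Cox, *Modular decomposition numbers of cyclotomic Hecke and diagrammatic Cherednik algebras: a path theoretic approach*, arXiv:1706.07128.

[BCH] C. Bowman, A. Cox and A. Hazi, *Path isomorphisms between quiver Hecke and diagrammatic Bott–Samelson endomorphism algebras*, arXiv:2005.02825.

[BCHM] C. Bowman, A. Cox, A. Hazi and D. Michailidis, *Path combinatorics and light leaves for quiver Hecke algebras*, arXiv:2009.01705.

[BNS] C. Bowman, E. Norton and J. Simental, *Characteristic-free bases and BGG resolutions of unitary simple modules for quiver Hecke and Cherednik algebras*, arXiv:1803.08736.

[EKLP] B. Elias, H. Ko, N. Libedinsky and L. Patimo, *Singular light leaves*, arXiv:2401.03053.

[EM] A. Evseev and A. Mathas, *Content systems and deformations of cyclotomic KLR algebras of type A and C*, Ann. Represent. Theory 1 (2024).

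[EW] B. Elias and G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016).

[GL] J. Graham and G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.

[HM] J. Hu and A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, Adv. Math. 225 (2010).

[KX] S. König and C. Xi, *When is a cellular algebra quasi-hereditary?*, Math. Ann. 315 (1999).

[L] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008).

[Li] G. Li, *Integral basis theorem of cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, J. Algebra 482 (2017).

[MT] A. Mathas and D. Tubbenhauer, *Cellularity and subdivision of KLR and weighted KLRW algebras*, arXiv:2111.12949.

[W1] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, Doc. Math. 24 (2019); arXiv:1209.2463.

[W2] B. Webster, *Rouquier's conjecture and diagrammatic algebra*, Forum Math. Sigma 5 (2017); arXiv:1306.0074.
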